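\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\proj}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sHom}{\mathcal{H}om}

\title{The Maximal Slope of Trigonal Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stankova-Frenkel's bound
$\delta/\lambda\leq 36(g+1)/(5g+1)$ for families of trigonal curves, and we
determine when equality holds. We work with the rank two quotient of the
Hodge bundle defined by the trisecant lines of the canonical curves. The
proof needs no base change, no admissible covers and no classification of
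singular fibers, and it applies to every relatively minimal trigonal
fibration. We also show that extremal families can have reducible fibers,
which corrects one clause of the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\mathbb C$. Let $f:X\to B$ be a non-isotrivial family of stable
curves of genus $g$ over a smooth projective curve, with smooth general
fiber. Its invariants $\lambda,\kappa,\delta$ satisfy
$12\lambda=\kappa+\delta$, and its \emph{slope} is $\delta/\lambda$. By
Cornalba--Harris \cite{CH} and Xiao \cite{X}, the slope never exceeds
$8+4/g$, and only hyperelliptic families reach this value. Stankova-Frenkel
\cite[Theorem I]{SF} found the corresponding bound for trigonal families.
Her argument is short when $X$ is a finite triple cover of a ruled surface.
In general it passes through three kinds of covers and a separate calculation
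for each type of boundary divisor of the trigonal locus. This suggests the
following

\medskip
\noindent{\bf Question.} \emph{Can the trigonal bound be proved without
describing the singular fibers?}

\medskip
It can, and the fibers need not even be stable. The theorem below holds for
all families in the sense of Section~\ref{definitions}. These include the
stable families above and the relative canonical models of relatively minimal
fibered surfaces. A \emph{ruled surface} will mean a $\proj^1$-bundle over
$B$. For a finite triple cover $\phi:X\to Y$ of a ruled surface, with
ramification divisor $R$, put
\[\eta=R-\tfrac13\phi^*\phi_*R.\]

\begin{thmI}
Let $f:X\to B$ be a trigonal family of genus $g\geq3$ with $\lambda>0$. Then
\[\frac{\delta}{\lambda}\leq\frac{36(g+1)}{5g+1},
\qquad\text{that is,}\qquad (5g+1)\kappa\geq24(g-1)\lambda.\]
\begin{enumerate}
\item[(a)] For $g\geq4$, equality holds if and only if $X$ is a finite triple
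cover, over $B$, of a ruled surface, and $\eta\equiv0$. In that case all
fibers are irreducible, unless $g\equiv1\pmod3$.
\item[(b)] For $g=3$, equality holds if and only if all fibers are plane
quartics.
\end{enumerate}
\end{thmI}

In \cite{SF}, irreducibility of the fibers is stated to be necessary for
equality in every genus. This is correct for $g\geq4$, $g\not\equiv1\pmod3$,
by (a). It fails in the remaining genera:

\begin{thmII}
If $g\geq3$ and $g\not\equiv2\pmod3$, the bound is attained by a family of
stable curves. If $g=3$ or $g\equiv1\pmod3$, it is attained by a family of
stable curves with a reducible fiber.
\end{thmII}

The first sentence of Theorem II is \cite[Examples 7.1, 7.2]{SF}; we include
a proof. As in \cite{SF}, the existence of extremal families for
$g\equiv2\pmod3$ is left open. We do not treat the results of \cite{SF} on
the Picard group of the trigonal locus.

\section{Preliminaries}

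\subsection{Families and their invariants}\label{definitions}
A \emph{family} is a surjective morphism $f:X\to B$ with connected fibers,
from a normal projective surface with at most rational double points to a
smooth projective curve, such that $K_f=K_X-f^*K_B$ is $f$-ample. It is
\emph{trigonal} if its general fiber has genus $g\geq3$ and is a triple cover
of $\proj^1$. Such a fiber is not hyperelliptic. We set
\[\omega_f=\cO_X(K_f),\quad E=f_*\omega_f,\quad \lambda=\deg E,\quad
\kappa=K_f^2,\quad\delta=12\lambda-\kappa.\]
For a family of stable curves, $\delta$ is the degree of the boundary class,
and $\lambda>0$ exactly when the family is non-isotrivial.

Projective bundles parametrize quotients, and $\equiv$ is numerical
equivalence. On any variety over $B$ we write $\Phi$ for the class of a
fiber, and we call a divisor \emph{vertical} if it lies in fibers. We use the
Hodge index theorem in the following form: for a $\mathbb Q$-divisor $\xi$ on
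a smooth projective surface fibered over $B$,
\begin{equation}\label{index}
\xi\cdot\Phi=0\ \Longrightarrow\ \xi^2\leq0,\quad
\text{with equality if and only if }\xi\equiv t\Phi\text{ for some }t.
\end{equation}

Let $\phi:X\to Y$ be a finite triple cover of a ruled surface $h:Y\to B$,
with $f=h\phi$, or the restriction of this situation to an open subset of
$B$. Then $\phi$ is flat, and duality and the trace give
\begin{equation}\label{split}
\phi_*\omega_f=\sHom(\phi_*\cO_X,\omega_h)=\omega_h\oplus F,
\end{equation}
where the rank two bundle $F$ consists of the homomorphisms that kill $1$
(cf.~\cite{Mi,CE}). Since $K_f=R+\phi^*K_h$, we have
$\eta\equiv K_f-\frac13\phi^*\phi_*K_f$. Hence
\begin{equation}\label{eta}
\eta\equiv0\iff K_f\equiv\phi^*A\ \text{ for some $\mathbb Q$-divisor $A$ on }Y.
\end{equation}

\subsection{Earlier work}
For arbitrary trigonal fibrations of genus $g\geq6$, Konno \cite{K3} proved
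the weaker inequality $(3g+1)\kappa\geq14(g-1)\lambda$. He worked on the
threefold swept out by the scrolls containing the canonical curves.
Barja--Stoppino \cite{BS} used the same threefold to obtain the bound $7+6/g$
when the general scroll is balanced; see also \cite{FJ}. Deopurkar--Patel
\cite{DP} found the sharp bounds for sweeping families, by means of twisted
admissible covers and a calculation along each boundary divisor.
Beorchia--Zucconi \cite{BZ} studied semistable tetragonal fibrations through
Gorenstein covers of blown-up ruled surfaces. In \cite{BS,BZ} the inequality
of Theorem I is recorded only for semistable fibrations, and to our knowledge
the general case is new for $g\geq5$. For $g=3,4$ the inequality is due to
Horikawa, Chen and Konno; see \cite{K1,Ch,K2}.

\subsection{The idea of the proof}
We take two things from earlier work: the threefold of scrolls from
\cite{K3}, and the use of the index theorem on a triple cover from
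\cite[Section 7]{SF}. Our class $\eta$ is the one defined there, in the form
given in \cite{BZ}.

The difference lies in how the bundle $F$ is extended across the bad fibers.
In \cite{SF}, the family is modified until it is a flat triple cover, and the
cost of each modification is computed. We extend $F$ instead as a
\emph{quotient of the Hodge bundle}. Then $F$ is globally generated on every
fiber. As a result, each formula for a flat triple cover survives as an
inequality in the right direction, and no correction term has to be computed.

Section~\ref{construction} constructs $F$. Sections~\ref{calculation} and
\ref{bound} prove the bound, and Section~\ref{equality} treats equality. In
these sections we assume that
\begin{equation}\label{unique}
g\geq5,\quad\text{or $g=4$ and the general canonical fiber lies on a quadric cone.}
\end{equation}
The two remaining cases are settled in Section~\ref{low}. No result of the
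papers cited above is used in the proofs.

\section{The Bundle of Trisecant Lines}\label{construction}

\subsection{Construction of $F$}
Under \eqref{unique}, the geometric generic fiber has a unique $g^1_3$. This
pencil is therefore Galois invariant, and it defines a map from the generic
fiber to a conic over $\mathbb C(B)$. By Tsen's theorem the conic is
$\proj^1$. So over a dense open set $B^\circ\subset B$ the family
$X^\circ=f^{-1}(B^\circ)$ is smooth and is a finite triple cover $\phi$ of
$\proj^1\times B^\circ$. Let $F$ be given there by \eqref{split}.

Restrict \eqref{split} to a fiber $C\to\proj^1$ and take cohomology. This
gives $H^0(F|_{\proj^1})=H^0(\omega_C)$ and $H^1(F|_{\proj^1})=0$. Thus $F$
has degree
\[n:=g-2\]
on the fibers. For every $y\in\proj^1$ we have $h^0(C,\phi^*y)=2$ by
Clifford's theorem. Hence $H^0(F|_{\proj^1}(-y))=H^0(\omega_C(-\phi^*y))$ has
dimension $g-2$, and $F|_{\proj^1}$ is globally generated. So $F$ is a
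quotient of the pull-back of $E$. Geometrically, $\proj(F_y)$ is the line
spanned by $\phi^*y$ in the canonical space.

This quotient defines a morphism from $\proj^1\times B^\circ$ to the
Grassmann bundle of rank two quotients of $E$. It extends to a blow-up of
$\proj^1\times B$ with centers over $B\setminus B^\circ$. We obtain a smooth
projective surface $h:Y\to B$ and a rank two bundle $F$ on $Y$, with a
surjection
\[h^*E\twoheadrightarrow F\]
such that $E\to h_*F$ is an isomorphism over $B^\circ$.

Let $\pi:W=\proj(F)\to Y$, and let $\zeta$ be the tautological class on $W$.
It is the pull-back of $\cO(1)$ under the natural map $W\to\proj(E)$. Over
$B^\circ$ the evaluation map $f^*E\to\omega_f$ factors through $\phi^*F$. So
the relative canonical embedding of $X^\circ$ in $\proj(E)$ factors through
an embedding in $W$.

\subsection{Comparison with $X$}\label{comparison}
Let $\Sigma\subset W$ be the closure of $X^\circ$. Choose a smooth projective
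surface $S$ with birational morphisms $\sigma:S\to X$ and $\psi:S\to\Sigma$
that are isomorphisms over $B^\circ$. Put $H=\psi^*\zeta$. The next lemma
uses only that $W$ is a smooth projective threefold mapping to $\proj(E)$,
and that the relative canonical embedding of $X^\circ$ factors through $W$.

\begin{lem}\label{compare}
\textup{(i)} We have $\kappa\geq H^2$. If equality holds, then
$\sigma^*K_f\sim H$.

\textup{(ii)} If $L$ is a divisor on $W$ that is nef on the fibers of
$W\to B$, then
\[(K_{W/B}+\Sigma-\zeta)\cdot\Sigma\cdot L\geq0.\]
If equality holds and $L$ is relatively ample, then $\Sigma$ is normal.
\end{lem}

\begin{proof}
(i) The surjection $\sigma^*f^*E\to\cO_S(H)$ agrees over $B^\circ$ with the
evaluation map to $\sigma^*\omega_f$. Since $\sigma^*\omega_f$ is torsion
free, the evaluation map factors through $\cO_S(H)$. Thus
$\sigma^*K_f\sim H+D$ with $D$ effective and vertical. Both $\sigma^*K_f$ and
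$H$ are nef on the fibers, so
\[\kappa-H^2=\sigma^*K_f\cdot D+H\cdot D\geq0.\]
If equality holds, both terms vanish, so $D^2=0$. Then $D\equiv t\Phi$ by
\eqref{index}, and $H\cdot D=0$ forces $D=0$.

(ii) Since $X$ has only rational double points, $K_{S/B}-\sigma^*K_f$ is
effective and exceptional. Hence $K_{S/B}\sim H+D'$ with $D'$ effective and
vertical. Factor $\psi$ as $\nu\mu$, where $\nu:T\to\Sigma$ is the
normalization. By adjunction,
$\nu^*(K_{W/B}+\Sigma)\sim K_{T/B}+\mathfrak c$, where $\mathfrak c\geq0$ is
the conductor divisor. It is vertical because $\Sigma$ is smooth over
$B^\circ$. Since $K_{T/B}=\mu_*K_{S/B}$, we get
\[\nu^*(K_{W/B}+\Sigma-\zeta)\sim\mu_*D'+\mathfrak c.\]
The right side is effective and vertical, which gives the inequality. If
equality holds with $L$ relatively ample, then $\mathfrak c=0$. The
hypersurface $\Sigma$ is then regular in codimension one, hence normal.
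\end{proof}

\section{Calculation of the Invariants}\label{calculation}

\subsection{A lemma on birationally ruled surfaces}
The following lemma takes the place of the calculations along the boundary.

\begin{lem}\label{ruled}
Let $h:Y\to B$ be a smooth projective surface with general fiber $\proj^1$.
Let $c$ be a divisor that is nef on the fibers, with $c\cdot\Phi=n>0$. Then
\[c^2+n\,c\cdot K_h\geq0.\]
Equality holds if and only if $c$ is the pull-back of a divisor under a
birational $B$-morphism from $Y$ to a ruled surface.
\end{lem}

\begin{proof}
If $Y$ is ruled, then $K_h^2=0$ and $2c+nK_h$ is numerically a multiple of
$\Phi$. So $4(c^2+n\,c\cdot K_h)=(2c+nK_h)^2=0$. Both $c^2$ and $c\cdot K_h$
are preserved by birational pull-back, which proves the ``if'' part.

Otherwise $Y$ has a reducible fiber. Its components have $K_h$-degree at
least $-1$, with equality only for $(-1)$-curves. As $K_h\cdot\Phi=-2$, the
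multiplicities of its $(-1)$-curves add up to at least $2$. So one of these
curves, say $e$, has $m:=c\cdot e\in[0,n/2]$. Let $\rho:Y\to Y'$ contract
$e$, and put $c'=\rho_*c$. Then $c'$ is nef on the fibers of $h':Y'\to B$,
and $c=\rho^*c'-me$, $K_h=\rho^*K_{h'}+e$. Therefore
\[c^2+n\,c\cdot K_h=(c')^2+n\,c'\cdot K_{h'}+m(n-m).\]
The last term is nonnegative and vanishes only for $m=0$. We conclude by
induction on the Picard number.
\end{proof}

\subsection{Four relations}
We return to Section~\ref{construction}. From now on $\phi$ denotes the
morphism $\pi\psi:S\to Y$, which is generically finite of degree $3$. Put
\[c=c_1(F),\qquad K=K_h,\qquad p=H\cdot\phi^*c.\]
Since $F$ is a quotient of $h^*E$, the class $c$ is nef on the fibers of $h$.

\begin{prop}\label{four}
The following relations hold:
\begin{align}
H^2&=p-3c_2(F),\label{A}\\
\lambda&\leq\tfrac12(c^2-c\cdot K)-c_2(F),\label{B}\\
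c\cdot K&\geq2c^2-p,\label{C}\\
c\cdot K&\geq-c^2/n.\label{D}
\end{align}
\end{prop}

\begin{proof}
The bundle $\phi^*F$ surjects onto $\cO_S(H)$. Hence
$3c_2(F)=H\cdot(\phi^*c-H)$, which is \eqref{A}.

The map $E\to h_*F$ is generically an isomorphism of vector bundles, so
$\lambda\leq\deg h_*F$. Moreover $R^1h_*F=0$, because it is a quotient of
$E\otimes R^1h_*\cO_Y=0$. Using $\chi(\cO_Y)=\chi(\cO_B)$ and Riemann--Roch
on $B$ and on $Y$, we find
\[\deg h_*F=\chi(Y,F)-g\,\chi(\cO_B)=\tfrac12(c^2-c\cdot K)-c_2(F).\]
This gives \eqref{B}.

Since $\Sigma$ has degree $3$ over $Y$, we may write
$\Sigma\sim3\zeta+\pi^*(Z-c-K)$ for some divisor $Z$ on $Y$. As
$K_{W/B}=-2\zeta+\pi^*(c+K)$, we have $K_{W/B}+\Sigma-\zeta\sim\pi^*Z$.
Lemma~\ref{compare}(ii) with $L=\pi^*c$ gives $Z\cdot c\geq0$. From
$\zeta^2\cdot\pi^*c=c^2$ we now obtain
\[p=\zeta\cdot\Sigma\cdot\pi^*c=2c^2-c\cdot K+Z\cdot c\geq2c^2-c\cdot K,\]
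which is \eqref{C}. Finally, \eqref{D} is Lemma~\ref{ruled}.
\end{proof}

\section{The Index Theorem and the Upper Bound}\label{bound}

Eliminating $c_2(F)$ from \eqref{A} and \eqref{B} gives
\[2n(H^2-3\lambda)\geq2np-3nc^2+3n\,c\cdot K.\]
To bound $3n\,c\cdot K$ from below, add $n+1$ times \eqref{C} to $2n-1$ times
\eqref{D}. The result is
\begin{equation}\label{lower}
2n(H^2-3\lambda)\geq(n-1)u,\qquad\text{where}\quad u=p-\frac{n+1}{n}\,c^2.
\end{equation}
On the fibers of $S\to B$, the classes $H$ and $\phi^*c$ have degrees
$2(n+1)$ and $3n$. So \eqref{index} applies to
$\xi=H-\frac{2(n+1)}{3n}\phi^*c$, and it gives
\begin{equation}\label{upper}
\xi^2=H^2-\frac{4(n+1)}{3n}\,u\leq0.
\end{equation}
Combining \eqref{lower} and \eqref{upper}, we get
$8(n+1)(H^2-3\lambda)\geq3(n-1)H^2$. With $n=g-2$ and
Lemma~\ref{compare}(i), this becomes
\begin{equation}\label{final}
(5g+1)\kappa\geq(5g+1)H^2\geq24(g-1)\lambda.
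\end{equation}
This proves the inequality of Theorem I under \eqref{unique}.\qed

\section{Families of Maximal Slope}\label{equality}

\subsection{Necessity}
Assume \eqref{unique}, and suppose that equality holds throughout
\eqref{final}. Then $\sigma^*K_f\sim H$ by Lemma~\ref{compare}(i). Since
$n\geq2$, both \eqref{D} and \eqref{upper} entered the proof with positive
weight, so both are equalities.

By Lemma~\ref{ruled}, $c=\rho^*c_0$ for a birational morphism
$\rho:Y\to Y_0$ onto a ruled surface. By \eqref{index}, $\xi\equiv t\Phi$.
Therefore
\[\sigma^*K_f\equiv(\rho\phi)^*A,\qquad A=\tfrac{2(n+1)}{3n}\,c_0+t\Phi.\]
Both $K_f$ and $A$ are ample relative to $B$. So $\sigma$ and $\rho\phi$
contract the same curves of $S$. Since $X$ is normal, $\rho\phi$ descends to
a finite triple cover $X\to Y_0$, and $K_f$ is numerically the pull-back of
$A$. By \eqref{eta}, $\eta\equiv0$.\qed

\subsection{Sufficiency}
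The converse does not need \eqref{unique}.

\begin{prop}\label{converse}
Let $f:X\to B$ be a family of genus $g\geq3$. Suppose that $\phi:X\to Y$ is a
finite triple cover, over $B$, of a ruled surface, and that $\eta\equiv0$.
Then $(5g+1)\kappa=24(g-1)\lambda$. If $g\not\equiv1\pmod3$, all fibers of
$f$ are reduced and irreducible.
\end{prop}

\begin{proof}
Take $F$ from \eqref{split}, put $H=K_f$, and define $c,K,p,\xi$ as before.
It suffices to show that \eqref{A}--\eqref{D} and \eqref{upper} hold as
equalities. The calculation of Section~\ref{bound} then gives equality in
\eqref{final}.

Let $\operatorname{Spec}\Lambda$ be the fiber of $\phi$ over $y\in Y$. Then
$F_y$ is the hyperplane of $\Lambda^\vee$ consisting of the functionals that
kill $1$. It is not a $\Lambda$-submodule, for otherwise these functionals
would kill all of $\Lambda$. So it generates $\Lambda^\vee$. Hence
$\phi^*F\to\omega_f$ is surjective, and \eqref{A} follows as before.

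Since $h_*\omega_h=0$ and $R^1f_*\omega_f\cong\cO_B\cong R^1h_*\omega_h$, the
splitting \eqref{split} gives $h_*F=E$ and $R^1h_*F=0$. So \eqref{B} is an
equality. Also by \eqref{split}, $c_1(\phi_*\omega_f)=K+c$ and
$c_1(\phi_*\cO_X)=2K-c$. The difference of these classes is $\phi_*K_f$.
Thus $p=c\cdot(2c-K)$, and \eqref{C} is an equality. So is \eqref{D}, because
$Y$ is ruled. Finally, by \eqref{eta}, $\xi$ is numerically the pull-back of
a class on $Y$ of degree $0$ on the fibers. Hence $\xi^2=0$.

For the last assertion, write $K_f\equiv\phi^*A$, so that
$A\cdot\Phi=(2g-2)/3$. If a component of a fiber has degree $d$ over the
corresponding line in $Y$, its $K_f$-degree is the integer $d(2g-2)/3$. For
$g\not\equiv1\pmod3$ this forces $d=3$, so the component is the whole fiber.
\end{proof}

\subsection{Examples: proof of Theorem II}
We use the following dimension count. Let $U$ be a threefold, smooth over a
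curve. Consider an affine space of equations on $U$ that realizes, at each
point, every $2$-jet along the fiber. A singular point of a fiber imposes
three conditions on such a jet, and a singularity worse than a node imposes
four. So a general equation defines a generically smooth family of nodal
curves in $U$.

\begin{example}[$g=3e-2$, $e\geq2$]
Let $B=\proj^1$, $Y=\proj^1\times B$ and $M=\cO(e,1)$. Let
$t\in H^0(\cO(0,1))$ be nonzero. Define $X$ in the total space of $M$ by
\[z^3+a_1z^2+a_2z+ta_3=0,\]
where $a_1,a_2,a_3$ are general sections of $M$, $M^2$ and $\cO(3e,2)$. The
dimension count applies where $t\neq0$. The fiber $t=0$ is the union of the
line $z=0$ and the smooth curve $z^2+a_1z+a_2=0$. These meet transversally
at the $2e$ zeros of $a_2$.

By adjunction $\omega_f=\phi^*\cO(2e-2,2)$. So the fibers are stable of genus
$g$, one of them is reducible, and $\eta\equiv0$. The invariants can also be
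read off directly. We have $\kappa=24(e-1)$, and
$\phi_*\omega_f=\omega_h\otimes(\cO\oplus M\oplus M^2)$ gives
\[E=\cO(1)^{\oplus(e-1)}\oplus\cO(2)^{\oplus(2e-1)},\qquad\lambda=5e-3.\]
Hence $\delta/\lambda=12(3e-1)/(5e-3)=36(g+1)/(5g+1)$.
\end{example}

\begin{example}[$g\equiv0\pmod3$]
Let $X_0$ be a general surface of degree $3(g+1)$ in $\proj(1,1,3,g+1)$, with
coordinates $s,t,x,y$. It misses the two singular points of the ambient
space. So $L=\cO(1)$ is an ample line bundle on $X_0$, with $L^2=1$ and
$K_{X_0}=(2g-3)L$. It follows that the members of the pencil $(s:t)$ are
integral, and that they are smooth at the single base point. Elsewhere the
dimension count applies.

Blow up the base point, with exceptional curve $\Gamma$. This gives a family
$X\to\proj^1$ of stable curves of genus $g$, with $\Phi=L-\Gamma$,
$K_f=(2g-2)L+\Phi$ and $\kappa=4g(g-1)>0$. The finite projection
$X_0\to\proj(1,1,3)$ lifts to a finite triple cover $X\to\mathbf F_3$. Both
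$3L$ and $\Phi$ are pulled back from $\mathbf F_3$. So $\eta\equiv0$, and
Proposition~\ref{converse} applies.
\end{example}

Finally, for $g=3$, take a general pencil of plane quartics through the
transverse union of a line and a smooth cubic. All its members are nodal,
and it is extremal by Theorem I(b), which we prove next.\qed

\section{Genus Three and Four}\label{low}

In the two cases excluded by \eqref{unique}, the $g^1_3$ is not unique. Both
have short direct proofs, along the lines of \cite{K1,Ch,K2}.

\subsection{Genus four, on a smooth quadric}
The map $\Sym^2E\to f_*\omega_f^{2}$ is generically surjective, and its
kernel is a line bundle $Q$. The source has degree $5\lambda$ and the target
has degree $\kappa+\lambda$. Hence $\kappa+\lambda\geq5\lambda-\deg Q$. The
discriminant of the quadric is a nonzero map $Q^{4}\to(\det E)^{2}$, so
$\deg Q\leq\lambda/2$. Therefore
\[\kappa\geq\tfrac72\lambda>\tfrac{24}{7}\lambda.\]
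The inequality of Theorem I is strict. By Proposition~\ref{converse}, there
is then no triple cover with $\eta\equiv0$, so (a) holds as well.

\subsection{Genus three}
Here the bound reads $\kappa\geq3\lambda$. Apply Section~\ref{comparison} to
$W=\proj(E)$. We have $\zeta^3=\lambda$ and
$K_{W/B}\equiv-3\zeta+\lambda\Phi$. Write
$\Sigma\equiv4\zeta+(z-\lambda)\Phi$, so that
\[H^2=3\lambda+z,\qquad K_{W/B}+\Sigma-\zeta\equiv z\Phi.\]
Lemma~\ref{compare}, with $L=\zeta$, gives $z\geq0$ and
$\kappa\geq H^2\geq3\lambda$.

If $\kappa=3\lambda$, the same lemma shows that $\Sigma$ is normal and
$\sigma^*K_f\sim H$. Then $\sigma$ and $\psi$ contract the same curves, so
$X\cong\Sigma$, and all fibers are plane quartics. Conversely, if all fibers
are plane quartics, the relative canonical map identifies $X$ with $\Sigma$
and $K_f$ with $\zeta|_\Sigma$. Adjunction then gives $z=0$, so
$\kappa=3\lambda$. This completes the proof of Theorem I.\qed

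\end{document}
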